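Claude

*Autonomous unpublished manuscript*

*Algebraic Geometry*

# Singularities of subvarieties of odd class in an abelian variety

**Résumé** – *Dans une variété abélienne principalement polarisée complexe quelconque $(X,\theta)$ de dimension $n$, une sous-variété de classe $d\theta^2/2$, $d$ impair, a un lieu singulier de dimension au moins $n-6$. Cette borne est optimale. On traite aussi les codimensions supérieures.*

**Abstract** – *In an arbitrary complex principally polarized abelian variety $(X,\theta)$ of dimension $n$, a subvariety of class $d\theta^2/2$, $d$ odd, has a singular locus of dimension at least $n-6$. This bound is optimal. In codimension $c\ge2$, we obtain the optimal bound $n-2c-2$ when $c$ is a power of $2$, and the bound $n-2c-3-6\log_2c$ in general. On very general Jacobians, the optimal bound for $c=3$ is $n-10$.*

Throughout, $(X,\theta)$ is a complex principally polarized abelian variety, $n$ is its dimension, and $\theta_j=\theta^j/j!$. Call a subvariety of codimension $c$ *odd* if its class is $d\theta_c$ with $d$ odd. The basic example is $W_{n-c}(C)$ in the Jacobian of a curve $C$. For $C$ general, its singular locus has dimension $n-2c-2$, and is empty if this number is negative ([2], ch. IV and V). Engel, de Gaay Fortman and Schreieder showed that a very general $(X,\theta)$ of dimension $\ge4$ has no odd subvariety with $2\le c<n$ ([8]). One therefore wants statements that hold on special abelian varieties.

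Debarre proved that if $\mathrm{NS}(X)=\mathbf Z\theta$ and $n\ge7$, an odd subvariety of codimension $2$ is singular, along a locus of dimension $\ge n/3-2\log_2n$ ([6], th. 6). Benoist and Debarre showed that odd subvarieties of a very general Jacobian are singular when $n\ge4c-2$ and $c$ lies in a certain set $\{2,4,5,8,9,12,\dots\}$, and also when $c=4$ and $n\ge12$ ([4]). They do not bound the dimension of the singular locus, and they leave the case $c=3$ open.

We prove that, *on any $(X,\theta)$, the singular locus of an odd subvariety of codimension $2$ has dimension $\ge n-6$* (theorem 3). Still on any $(X,\theta)$, *the singular locus of an odd subvariety of codimension $c\ge2$ has dimension $\ge n-2c-2$ if $c$ is a power of $2$, and $\ge n-2c-3-6\log_2c$ in all cases* (theorems 9 and 10). The first two bounds are attained by $W_{n-c}(C)$. The proof for $c=2$ is elementary. The others rest on a Barth–Lefschetz theorem for the smooth locus, valid even if $X$ is not simple (theorem 5).

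The bound $n-2c-2$ does not hold for every $c$: *on a very general Jacobian, the optimal bound for $c=3$ is $n-10$* (theorem 12 and proposition 13). We do not know the optimal bound when $c\ge5$ is not a power of $2$, nor whether $n-10$ holds for $c=3$ on every $X$.

## 1. Preliminaries

Subvarieties are closed and irreducible. Let $V\subset X$ be a subvariety of codimension $c\ge2$, dimension $m=n-c$ and class $u=d\theta_c$. Let $\iota:V^\circ\to X$ be the inclusion of its smooth locus and $N$ the normal bundle of $V^\circ$. With the convention $\dim\emptyset=-1$, put
$$r=n-1-\dim\operatorname{Sing}(V).$$
Thus $\dim\operatorname{Sing}(V)\ge n-k$ means $r<k$. We write $\nu$ for the $2$-adic valuation and $R=\mathbf Z_{(2)}$.

The ring $H^\bullet(X,\mathbf Z)$ is an exterior algebra, so $y^k/k!$ is integral for every integral class $y$ of positive even degree. The class $\theta_j$ is indivisible for $j\le n$. The Chern character maps the topological K-group $K(X)$ isomorphically onto $H^{\rm even}(X,\mathbf Z)$ ([4], lemma 4.1).

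Removing $\operatorname{Sing}(V)$ from $X$ does not change the cohomology in degrees $\le2r$. For $c+k\le r$, we therefore have a Gysin map $H^{2k}(V^\circ)\to H^{2c+2k}(X)$, written $a\mapsto\langle a\rangle$. The self-intersection and projection formulas give $c_c(N)=\iota^*u$ and, in degrees $\le2r$,
$$\langle1\rangle=u,\qquad \langle a\,\iota^*y\rangle=\langle a\rangle y,\qquad \langle a\rangle\langle b\rangle=u\langle ab\rangle.\tag{1}$$

Let $T\subset X$ be an oriented real subtorus of dimension $2c+2k\le2r$. A general translate of $T$ misses $\operatorname{Sing}(V)$ and meets $V^\circ$ transversally along a closed manifold $M_T$ of real dimension $2k$. Since $T$ is parallelizable, $M_T$ is stably almost complex, with stable normal bundle $N|_{M_T}$. Moreover $\int_T\langle a\rangle=\int_{M_T}a$.

Let $g_k$ be the term of degree $k$ in $\prod_i(e^{x_i}-1)/x_i$, where the $x_i$ are the Chern roots of $N$. For instance, $g_1=c_1(N)/2$ and $g_2=(2c_1(N)^2-c_2(N))/12$.

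**Proposition 2.** – *For $c+k\le r$, the class $\langle g_k\rangle$ is integral.*

Real subtori generate the homology of $X$. The number $(-1)^k\int_{M_T}g_k$ is the Todd genus of $M_T$, which is an integer ([18], ch. VII). ∎

## 2. Subvarieties of class $d\theta_2$, $d$ odd

As in Hartshorne, Rees and Thomas [11], the obstruction comes from a universal relation between Gysin images of Chern classes of the normal bundle.

**Theorem 3.** – *Let $(X,\theta)$ be any principally polarized abelian variety of dimension $n\ge6$. Every subvariety $V$ of class $d\theta_2$, $d$ odd, is singular, and $\dim\operatorname{Sing}(V)\ge n-6$.*

Suppose $r\ge6$. Since $c_2(N)=8g_1^2-12g_2$, the relations (1) give
$$u^3=u\langle c_2(N)\rangle=8\langle g_1\rangle^2-12\,u\langle g_2\rangle$$
in $H^{12}(X,\mathbf Q)$. By proposition 2, $u^3$ is divisible by $4$. But $u^3=90d^3\theta_6$, so $d$ is even. ∎

*Remark* 4. – Equality holds for $W_{n-2}(C)$, with $C$ general of genus $n\ge6$. For $n\le5$, this subvariety is smooth.

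## 3. A Barth–Lefschetz theorem

In this section $d$ is any positive integer, and $r\ge2c$.

**Theorem 5.** – a) *The restriction $H^k(X,\mathbf C)\to H^k(V^\circ,\mathbf C)$ is bijective for $k\le r-2c$.*

b) *The restriction $H^k(X,\mathbf Z)\to H^k(V^\circ,\mathbf Z)$ is bijective for $k\le\frac23(r-2c)$, and for $k\le r-2c$ if $X$ is simple.*

For $V$ smooth and $X$ simple, this is due to Sommese ([17]; see also [7], th. 4.5). As in the Fulton–Hansen type theorems of [7], we study the difference map $\delta(v,v')=v-v'$.

Put $Y=V^\circ\times V^\circ$. Let $\tilde Y\to\mathbf C^n$ be the pull-back of $\delta:Y\to X$ to the universal cover, $Y_x$ its fibre over $x$, and $\Delta:V^\circ\to\tilde Y$ the map $v\mapsto(v,v,0)$. Let $X'$ be the intersection of $n-r$ general very ample divisors of class $3\theta$. It misses $\operatorname{Sing}(V)$.

**Lemma 6.** – *Let $k\le r-2c$.*

a) *Let $a\in H^k(\tilde Y)$, with coefficients in a field. If $\Delta^*a=0$, then $a$ vanishes on $Y_x$ for $x$ general and close to $0$.*

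b) *For $x$ general and close to $0$, the map $p_1^*:H^k(X,\mathbf C)\to H^k(Y_x,\mathbf C)$ is injective.*

The first projection $p_1$ identifies $Y_x$ with $V^\circ\cap(V^\circ+x)$, which is smooth of pure dimension $n-2c$. Its general linear section $Y_x'=Y_x\cap X'$ has dimension $r-2c$. By the Lefschetz theorem for smooth quasi-projective varieties ([9], II.1.2), $H^k(Y_x)\to H^k(Y'_x)$ is injective. Now $a$ vanishes on a neighbourhood of the compact set $\Delta(V\cap X')$, and this neighbourhood contains $Y'_x$ for $x$ small. This proves a).

For $x$ small, $X'$ also misses $\operatorname{Sing}(V)+x$. Hence $Y'_x$ is compact, and its class in $X$ is a positive multiple of $\theta^{n-r+2c}$. Assertion b) follows from the hard Lefschetz theorem. ∎

**Lemma 7.** – *Let $W\subset X$ be a subvariety of class $\theta^c\beta$, with $\beta\in H^{2y}(X,\mathbf C)$, and let $q:X\to A$ be a quotient abelian variety. Then $\dim q(W)\ge\min(m,\dim A)-2y$.*

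Call the right-hand side $w$ and suppose $\dim q(W)<w$. Choose linear coordinates $z_1,\dots,z_n$, of which the first $\dim A$ come from $A$, and represent classes by constant forms. For each subset $J\subset\{1,\dots,\dim A\}$ with $w$ elements, we have $\theta^c\beta\prod_{j\in J}dz_j\wedge d\bar z_j=0$. So $\theta^c\beta$ restricts to zero on the subspace $\{z_j=0,\ j\in J\}$. This subspace has dimension $n-w\ge c+2y$, so $\beta$ also restricts to zero on it, by hard Lefschetz. Each monomial of $\beta$ involves at most $2y$ indices, hence avoids some $J$. Thus $\beta=0$, which is absurd. ∎

We now prove theorem 5 a). We use the decomposition theorem ([3]) and two facts about complex perverse sheaves on an abelian variety.

(i) *If $P$ and $P'$ are perverse and $j\neq0$, the simple constituents of ${}^pH^j(R\delta_*(P\boxtimes P'))$ have Euler characteristic $0$.* This follows from the Künneth formula and the theorem of Krämer and Weissauer that a general rank one twist of a perverse sheaf has cohomology only in degree $0$ ([13], th. 1.1).

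(ii) *A simple perverse sheaf of Euler characteristic $0$ has the form $L\otimes q^*Q[b]$, where $L$ is a local system of rank one, $q$ is the quotient by an abelian subvariety of dimension $b$, and $Q$ is simple perverse with $\chi(Q)>0$* ([13], prop. 10.1; [15], th. 2.7).

Injectivity follows from lemma 6 b). We prove surjectivity by induction on $k\le r-2c$, the case $k=0$ being clear. Put $I=IC_V[-m]$ and $\mathcal T=R\delta_*(I\boxtimes I)$. Since $\operatorname{Sing}(V)$ has codimension $r-c+1$ in $V$, we have, for $j\le r-c$ and $x$ general,
$$H^j(X,I)=H^j(V^\circ),\qquad H^j(X,\mathcal T)=H^j(Y),\qquad \mathcal H^j(\mathcal T)_x=H^j(Y_x).$$
Let $\Gamma\subset H^\bullet(X,\mathcal T)$ be the image of $H^\bullet(X\times X)$. It is generated over $\delta^*H^\bullet(X)$ by $p_1^*H^\bullet(X)$. By induction, it contains all classes of degree $<k$, as well as $H^i(V^\circ)\otimes H^{k-i}(V^\circ)$ for $0<i<k$.

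Write $\mathcal T=\mathcal C\oplus\mathcal T'$, where $\mathcal C$ is a sum of shifted constant sheaves and $\mathcal T'$ is a sum of shifted nonconstant simple perverse sheaves. The classes $p_1^*\gamma$ of degree $\le k$ define a morphism
$$(f,f'):\ \bigoplus_{j\le k}H^j(X)\otimes\mathbf C_X[-j]\longrightarrow\mathcal C\oplus\mathcal T'.$$
A nontrivial simple local system has no nonzero section, so $f'$ vanishes on the general stalk. By lemma 6 b), $f$ is then injective on the cohomology of stalks. Morphisms between sums of shifted constant sheaves correspond to morphisms of free graded modules over the local algebra $H^\bullet(X)$, so $f$ has a left inverse $\rho$. Replace $\mathcal C$ by the graph of $f'\rho$. The projection $\pi:\mathcal T\to\mathcal T'$ now kills $\Gamma$ in degrees $\le k$. In particular $H^{<k}(X,\mathcal T')=0$.

We claim that $H^k(X,\mathcal T')=0$. Otherwise, let $P[-2m-j]$ be a summand of $\mathcal T'$ with $H^k\ne0$, where $P$ is simple perverse. As $P$ is not constant, $H^i(X,P)=0$ for $i\le-n$. Hence
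$$j<k-(n-2c)\le0.$$
By (i) and (ii), $P=L\otimes q^*Q[b]$, with $q:X\to A=X/B$ and $\chi(Q)>0$. Since $P$ has nonzero cohomology, $L$ is trivial on $B$, and we absorb it into $Q$. Put $Q'=Q[b-2m-j]$. Then $Rq_*P[-2m-j]=\bigoplus_iH^i(B)\otimes Q'[-i]$, and the vanishing in degrees $<k$ shows that $H^k(A,Q')\ne0$.

Decompose $Rq_*I=\bigoplus_sI_s$, where $I_s=P_s[-m-j_s]$, with $P_s$ simple perverse and $|j_s|\le b$. Then $Rq_*\mathcal T$ is the sum of the complexes $\mathcal T_{ss'}=R\delta_*(I_s\boxtimes I_{s'})$ on $A$. The identity of $Q'$ factors as $Q'\to Rq_*\mathcal T\to Q'$, where the second arrow factors through $Rq_*\pi$. One of the composites $Q'\to\mathcal T_{ss'}\to Q'$ is therefore nonzero, hence invertible.

For this pair $(s,s')$, the complex $Q'$ is a summand of $\mathcal T_{ss'}$, and
$$H^k(A,\mathcal T_{ss'})=\bigoplus_iH^i(A,I_s)\otimes H^{k-i}(A,I_{s'})$$
is not contained in $\Gamma$. So one of $I_s$, $I_{s'}$, say $I_s$, has nonzero $H^0$. It then carries the class $1$, which is nonzero at the general point of $q(V)$. This forces $I_s=IC_{q(V)}[-\dim q(V)]$. Lemma 7 leaves two cases.

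- If $q(V)=A$, then $I_s$ is constant. So are $\mathcal T_{ss'}$, $Q$ and $P$, a contradiction.
- If $\dim q(V)=m$, then $j_s=0$, and $Q$ occurs in $R\delta_*(P_s\boxtimes P_{s'})$ in perverse degree $j-b-j_{s'}\le j<0$. This contradicts (i).

The claim is proved. For $a\in H^k(V^\circ)$, the class $a\otimes1-1\otimes a$ thus lies in $H^k(X,\mathcal C)$, and its stalk vanishes by lemma 6 a). It therefore lies in $\delta^*H^{>0}(X)\cdot H^{<k}(X,\mathcal C)\subset\Gamma$. Taking the Künneth component of type $(k,0)$, we see that $a$ comes from $X$. This proves theorem 5 a).

For integral coefficients, we need to know that $\delta$ has few critical points. Let $C\subset V\times V$ be the complement of the open subset of $Y$ where $\delta$ is a submersion, and let $t$ be its codimension.

**Lemma 8.** – *We have $t\ge\frac23(r-2c+1)$. If $X$ is simple, $t\ge r-2c+1$.*

Let $C_0$ be a component of $C$ of codimension $t$. If it misses $Y$, then $t\ge r-c+1$. Assume that it meets $Y$. For a holomorphic $1$-form $\omega\ne0$ on $X$, let $Z_\omega\subset V^\circ$ be the zero locus of $\iota^*\omega$. Then $C_0$ is dominated by a component $D$ of
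$$\{(v_1,v_2,[\omega])\in Y\times\mathbf P^{n-1}\mid v_1,v_2\in Z_\omega\}.$$
Through a general point of $D$ passes a component $Z_1\times Z_2$ of $Z_\omega\times Z_\omega$ that is contained in $D$. Put $k_i=\dim Z_i$. The form $\omega$ vanishes on the abelian subvariety $B$ generated by $Z_1-Z_1$ and $Z_2-Z_2$. By countability, we may assume that $B$, $k_1$ and $k_2$ are constant on a Zariski dense subset of $D$.

Put $b=\dim B$ and $e=k_1+k_2-b$. The image of $D$ in $\mathbf P^{n-1}$ has dimension $\le n-b-1$, so $\dim D\le n-1+e$ and
$$t\ge n-2c+1-e.$$
If $X$ is simple, then $B=0$ and $e=0$, and we are done.

In general, $k_2\le b$. Moreover $\omega$ is a nowhere vanishing section of $N^*$ on the projective set $Z_2\cap X'$. So $c_c(N)=d\theta_c$ vanishes on this set, which therefore has dimension $<c$. Hence $k_2<n-r+c$.

Suppose $t<\frac23(r-2c+1)$, so that $e>n-r+t/2$. After exchanging the factors if necessary, $W=p_1(C_0)$ has codimension $y\le t/2$ in $V$. From $k_1=e+b-k_2$ we get $k_1>y$ and $k_1>y+b-c$. The sets $Z_1$ cover a dense subset of $W$ and are contracted by $q:X\to A=X/B$. Thus
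$$\dim q(W)\le m-y-k_1<\min(m,\dim A)-2y.$$
On the other hand $2y\le t\le r-2c$, so the class of $W\cap V^\circ$ in $V^\circ$ is of the form $\iota^*\beta$, by theorem 5 a). The class of $W$ in $X$ is then $u\beta$, which contradicts lemma 7. ∎

To prove theorem 5 b), it is enough to treat degrees $k\le r-2c$ with $k<t$. Take coefficients in $\mathbf F_p$. Let $\mathcal K$ be the derived direct image of the constant sheaf under $Y\hookrightarrow V\times V$, so that $\mathcal K[2m]\in{}^pD^{\ge0}$. Choose Whitney stratifications for which $\delta:V\times V\to X$ is a stratified map and $Y$ and $C$ are unions of strata. We use stratified Morse theory for constructible complexes ([9], II.6.A; [16], ch. 5 and 6).

Let $S$ be a small normal slice at a point $z$ to a stratum of $X$ of dimension $s<n$, and let $\varphi$ be a general linear function on $S$. Denote by $\Phi$ the vanishing cycle functor, normalized to be perverse exact. As $\delta$ is proper, the normal Morse complex of $R\delta_*\mathcal K$ at $z$ is $R\Gamma(\delta^{-1}(z),\mathcal F)$, where
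$$\mathcal F=\Phi_{\varphi\circ\delta}\bigl(\mathcal K|_{\delta^{-1}(S)}\bigr).$$
By transversality, $\mathcal F[2m-s]\in{}^pD^{\ge0}$. The support of $\mathcal F$ lies in $C\cap\delta^{-1}(S)$, which has dimension $\le2m-t-s$. Hence $\mathcal F$, and with it the normal Morse complex, has no cohomology in degrees $<t$.

Pull everything back to $\mathbf C^n$. For almost every $x$, the square of the distance to $x$ is a proper stratified Morse function, whose only critical point in the open stratum is $x$. The other critical points contribute only in degrees $\ge t$. So $H^j(\tilde Y)\to H^j(Y_x)$ is injective for $j<t$. By lemma 6 a), $\Delta^*$ is injective in degrees $\le k$.

The embedding $\psi:\tilde Y\to V^\circ\times\mathbf C^n$, $(v,v',z)\mapsto(v,z)$, is $\pi_1(X)$-equivariant, and $\psi\Delta$ is a homotopy equivalence. So $\psi^*$ is injective in all degrees and bijective in degrees $\le k$. The relative cohomology of $\psi$ thus vanishes in degrees $\le k+1$. By the spectral sequence of a covering, the same holds for the quotient map $(p_1,\delta):Y\to V^\circ\times X$. Up to an automorphism of the target, this map is $\mathrm{id}\times\iota$. By the Künneth formula, $H^j(X,V^\circ;\mathbf F_p)=0$ for $j\le k+1$. This holds for all $p$, which proves theorem 5 b). ∎

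## 4. Subvarieties of class $d\theta_c$, $d$ odd

Let $\alpha(c)$ be the number of ones in the binary expansion of $c$, so that $\nu\binom{2c}c=\alpha(c)$. Following Benoist and Debarre [4], we look for a contradiction by showing that
$$\langle c_c(N)\rangle=u^2=d^2\binom{2c}{c}\theta_{2c}$$
is divisible by $2^{\alpha(c)+1}$.

**Theorem 9.** – *Let $(X,\theta)$ be any principally polarized abelian variety of dimension $n$, and let $c\ge2$ be a power of $2$. Every subvariety $V$ of class $d\theta_c$, $d$ odd, satisfies $\dim\operatorname{Sing}(V)\ge n-2c-2$.*

Suppose $r\ge2c+2$. By theorem 5 a), $c_1(N)=\iota^*\lambda$ in rational cohomology, for some $\lambda\in H^2(X,\mathbf Q)$. The class $u\lambda=\langle c_1(N)\rangle$ is integral, so $\theta_c\lambda$ has coefficients in $R$.

We check that $\lambda$ does too. In a symplectic basis of $H^1(X,\mathbf Z)$, write $\theta=\sum y_i$ with $y_i=a_i\wedge b_i$. The coefficient in $\lambda$ of a monomial other than the $y_i$ is also a coefficient of $\theta_c\lambda$. So is any sum of $c+1$ of the coefficients $\lambda_i$ of the $y_i$. As $n\ge c+2$, we get $\lambda_i-\lambda_j\in R$, then $(c+1)\lambda_i\in R$, and finally $\lambda_i\in R$.

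Choose a real subtorus $T$ with $\int_T\theta_{2c}=1$, and put $M=M_T$. Since $\lambda^c$ is divisible by $c!$, the number $\int_Mc_1(N)^c=\int_Tu\lambda^c$ is even. As $c$ is a power of $2$, the additive Chern number $\int_M\sum x_i^c$ is even as well.

The complex cobordism group $\Omega^U_{2c}$ is infinite cyclic modulo decomposable elements ([18], ch. VII). The additive Chern number vanishes on decomposable elements and is odd on $\mathbf P^c$. Hence the class of $M$ is twice a class plus a decomposable class. Now the top normal Chern number is multiplicative, and it is even in positive dimension ([14]; [4], lemma 2.4). So $4$ divides $\int_Mc_c(N)=d^2\binom{2c}c$. Since $\alpha(c)=1$, the integer $d$ is even. ∎

**Theorem 10.** – *Let $(X,\theta)$ be any principally polarized abelian variety of dimension $n$, let $c\ge2$, and put $h=\alpha(c)+\lfloor\log_2c\rfloor+1$. Every subvariety $V$ of class $d\theta_c$, $d$ odd, satisfies*
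$$\dim\operatorname{Sing}(V)\ge n-2c-3h\ge n-2c-3-6\log_2c.$$
*If $X$ is simple, $\dim\operatorname{Sing}(V)\ge n-2c-2h$.*

The second inequality holds because $h\le2\log_2c+1$. Suppose $r\ge2c+3h$, or that $X$ is simple and $r\ge2c+2h$. By theorem 5 b), $\iota^*$ is onto in integral cohomology in degrees $\le2h$. The Atiyah–Hirzebruch spectral sequence of $X$ degenerates. By subtracting leading terms one after another, we therefore find $E\in K(X)$ such that $\eta=N-\iota^*E$ is trivial on the $(2h+1)$-skeleton of $V^\circ$. Then $\mathrm{ch}_k(\eta)=0$ for $k\le h$. For $k>h$, a theorem of Adams ([1]) says that $2^{k-h-1}\mathrm{ch}_k(\eta)$ lies in the image $H$ of $H^\bullet(V^\circ,R)$ in $H^\bullet(V^\circ,\mathbf Q)$.

We use the identity
$$1+x=\frac{e^{2x}-1}{2x}\,\exp\Bigl(\sum_{k\ge2}q_k\frac{x^k}{k!}\Bigr),\qquad q_k=(-1)^{k-1}(k-1)!-\frac{2^kB_k}{k},$$
where the $B_k$ are the Bernoulli numbers. The first factor lies in $R[[x]]$. Since $\nu(B_k)\ge-1$ and $\nu((k-1)!)=k-1-\alpha(k-1)$, we have
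$$\nu(q_k)\ge k-1-\lfloor\log_2k\rfloor.$$
The first values are as follows.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $q_k$ | $-4/3$ | $2$ | $-88/15$ | $24$ | $-7576/63$ | $720$ |
| $\nu(q_k)$ | 2 | 1 | 3 | 3 | 3 | 4 |

In particular $\nu(q_k)\ge k/3$ for all $k$. Applied to the Chern roots of $N$, the identity gives
$$c(N)=\Bigl(\sum_i2^ig_i\Bigr)\cdot\iota^*\exp\Bigl(\sum_kq_k\mathrm{ch}_k(E)\Bigr)\cdot\exp\Bigl(\sum_kq_k\mathrm{ch}_k(\eta)\Bigr).$$
The first two factors lie in $H$. For $k\le c$, the class $q_k\mathrm{ch}_k(\eta)$ lies in $2^{h-\lfloor\log_2c\rfloor}H=2^{\alpha(c)+1}H$. As $\nu(j!)<j$ for $j\ge1$, the third factor is congruent to $1$ modulo $2^{\alpha(c)+1}H$ in cohomological degrees $\le2c$. We push the term of degree $2c$ forward and obtain, in $H^{4c}(X,R)$,
$$u^2\equiv\sum_{i+\sum kn_k=c}2^i\langle g_i\rangle\prod_{k\ge2}q_k^{n_k}\frac{\mathrm{ch}_k(E)^{n_k}}{n_k!}\pmod{2^{\alpha(c)+1}}.\tag{11}$$

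The classes $\langle g_i\rangle$ and $\mathrm{ch}_k(E)^{n_k}/n_k!$ are integral. So each term has valuation at least $i+\sum n_k\nu(q_k)\ge c/3$. This exceeds $\alpha(c)$, giving a contradiction, unless $c\in\{2,3,5,6,7\}$. For $c=2$ and $c=5$, the table shows that every term still has valuation $>\alpha(c)$.

For $c=3,6,7$, the table shows the same for all terms but one, which is respectively
$$2u\,\mathrm{ch}_3(E),\qquad 4u\,\frac{\mathrm{ch}_3(E)^2}2,\qquad 4u\,c_1(E)\frac{\mathrm{ch}_3(E)^2}2.$$
Multiply (11) by $\theta$, $\theta_2$, $\theta$ respectively. Since $\theta_3\theta=4\theta_4$, $\theta_6\theta_2=28\theta_8$ and $\theta_7\theta=8\theta_8$, the right-hand side becomes divisible by $2^{\alpha(c)+1}$. The left-hand side keeps its valuation $\alpha(c)$, since $n\ge2c+2$ and $\theta_6\theta=7\theta_7$, $\theta_{12}\theta_2=91\theta_{14}$, $\theta_{14}\theta=15\theta_{15}$. This is again a contradiction. ∎

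## 5. Subvarieties of class $d\theta_3$, $d$ odd

On a very general Jacobian, every integral Hodge class of degree $2j$ is a multiple of $\theta_j$ ([5], th. 17.5.1), so the next theorem applies.

**Theorem 12.** – *Assume that the Hodge classes of degrees $2$ and $4$ on $X$ are multiples of $\theta$ and $\theta_2$. Every subvariety $V$ of class $d\theta_3$, $d$ odd, satisfies $\dim\operatorname{Sing}(V)\ge n-10$.*

Suppose $r\ge10$. As $X$ is simple, $c_1(N)$ and $c_2(N)$ are restrictions of integral classes on $X$, by theorem 5 b). The products of these classes with $u$ are algebraic, so they are Hodge classes by hard Lefschetz. Thus $c_j(N)=e_j\iota^*\theta^j$, with $e_1\in\mathbf Z$, $e_2\in\frac12\mathbf Z$ and $e_3=d/6$. Note that $\nu(e_3)=-1$.

Let $\lambda_1,\lambda_2,\lambda_3$ be the complex numbers whose elementary symmetric functions are the $e_j$, and write $\prod_j(e^{\lambda_j\theta}-1)=\sum\xi_k\theta_k$. For $3\le k\le10$ we have $\xi_k\theta_k=\langle g_{k-3}\rangle$, so $\xi_k$ is an integer by proposition 2. From $\xi_k=e_1^k-\sum(e_1-\lambda_j)^k+\sum\lambda_j^k$, one finds
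$$\xi_5=10e_3(2e_1^2-e_2),\qquad \xi_7=7e_3(6e_1^4-9e_1^2e_2+2e_2^2-e_1e_3),$$
$$\xi_9=6e_3^3+e_1e_3^2\,P(e_1,e_2)+e_3\,P'(e_1,e_2),$$
where $P$ and $P'$ are polynomials with integer coefficients. The first relation gives $e_2\in R$. The second then gives $e_1e_3\in R$, so $e_1$ is even. The third now gives $\nu(\xi_9)=-2$, a contradiction. ∎

To see that this bound is attained, we use degeneracy loci, as in Kleiman's smoothing method [12], but for skew-symmetric maps.

**Proposition 13.** – *The Jacobian of any curve of genus $n\ge4$ contains a reduced subscheme of pure codimension $3$ and class $d\theta_3$, with $d\equiv5\pmod6$, whose singular locus has dimension $\le n-10$ (and is empty if $n\le9$).*

Let $\rho\ge n$ be prime to $6$. The dual $F$ of the Picard bundle of rank $\rho$ satisfies $\mathrm{ch}(F)=\rho+\theta$ ([2], ch. VII). Let $L$ be a line bundle of class $k\theta$, with $k$ odd and so large that $\wedge^2F\otimes L$ is globally generated. A general section defines a skew-symmetric map $F^*\to F\otimes L$.

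By generic transversality, the locus where this map has corank $\ge3$ is reduced of pure codimension $3$, and it is smooth outside the locus of corank $\ge5$, which is empty or of codimension $10$. By [10], its class is $c_1c_2-c_3=(\mathrm{ch}_1^3-6\,\mathrm{ch}_3)/3$, evaluated on the formal bundle $F\otimes L^{1/2}$. The Chern character of that bundle is $(\rho+\theta)e^{k\theta/2}$. Hence the class is $d\theta_3$, with
$$d=2+3\rho k+\tfrac32(\rho^2-1)k^2+\tfrac14(\rho^3-\rho)k^3.$$
Since $24$ divides $\rho^2-1$, we have $d\equiv5\pmod6$. ∎

On a very general Jacobian, some component of this subscheme is odd. For $n\ge10$, it realizes equality in theorem 12. For $n=8$ and $n=9$, it is smooth, although $W_{n-3}(C)$ is not.

**Corollary 14.** – *Let $X$ be a very general Jacobian of dimension $n>c$. If $c\ge2$ is a power of $2$, the class $\theta_c$ is an integral combination of classes of smooth subvarieties if and only if $n\le2c+1$. For $c=3$, this holds if and only if $n\le9$.*

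Such a combination must involve a smooth odd subvariety, so the conditions are necessary by theorems 9 and 12. Conversely, $W_{n-c}(C)$ is smooth for $n\le2c+1$. For $c=3$ and $n\le9$, the classes of smooth complete intersections generate $\mathbf Z\theta^3=6\mathbf Z\theta_3$, and we conclude by proposition 13. ∎
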